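\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Inertial manifolds for $C^1$-smooth differential equations with monotone feedback and arbitrary delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every dissipative scalar delay equation with strictly monotone feedback, positive or negative, has a $C^1$ inertial manifold with exponential tracking. No restriction is placed on the size of the delay or of the Lipschitz constant, and no spectral gap is assumed. The nonlinearity is only $C^1$ and may be driven by an arbitrary compact flow. For the classical autonomous equations, including Wright's equation at every parameter value, the dimension of the manifold is read off from the equilibria and periodic orbits.
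\vskip 2mm

\textbf{Keywords}: Inertial manifold; Monotone delayed feedback; Skew-product semiflow; Exponential separation; $C^1$-smoothness.
\end{abstract}

\section{Introduction}

An inertial manifold of a dissipative evolution equation is a finite-dimensional invariant manifold that contains the global attractor and attracts all solutions at an exponential rate. On it, the equation becomes an ordinary differential equation. The name is due to Foias, Sell and Temam \cite{FST}, but for delay equations the object is older: the special solutions of Ryabov form such a manifold when the delay is small (see Driver \cite{Dr} and Chicone \cite{Ch}). More recently, Anikushin \cite{An} replaced smallness by a frequency-domain inequality. Without such conditions the attractor still has finite dimension (Mallet-Paret \cite{MP76}), but this does not provide a differential equation for the motion on it.

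The constructions just mentioned use a spectral gap: one exponent must separate the slow directions from the fast ones along all solutions at once. For many parabolic equations a gap is gained by raising the dimension. For delay equations the opposite happens. The $j$-th characteristic root of $\dot w(t)=aw(t)+bw(t-1)$ has real part $\log|b|-\log(\pi j)+o(1)$. Thus two equilibria with different values of $|b|$ have no common gap in any large dimension.

The best understood nonlinear delay equations are those with monotone feedback,
\begin{equation}\label{eq}
\dot x(t)=f(y\cdot t,x(t),x(t-1)),
\end{equation}
where the derivative of $f$ in the delayed variable has a strict sign. Here $y\cdot t$ is a flow on a compact space $Y$, which is a point in the autonomous case. The delay has been scaled to one, so a long delay means a large $f$. The standard example is Wright's equation $\dot x(t)=-\alpha(e^{x(t-1)}-1)$. For autonomous equations, counting sign changes led to the Morse decomposition of Mallet-Paret \cite{MP88} and to the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MS2}. Manifold structure is known for the parts of the attractor with the slowest oscillation. For negative feedback, Walther \cite{Wa} proved that the attractor of the slowly oscillating solutions is a two-dimensional graph unless it is a point, and Walther and Yebdri \cite{WY} proved its smoothness. For positive feedback, Krisztin, Walther and Wu \cite{KWW} described a smooth three-dimensional invariant set. For abstract systems with nested invariant cones there are topological embeddings of limit sets (Tere\v{s}\v{c}\'{a}k \cite{Te}) and of components of the Birkhoff center (Cheng, Zhang and Zhou \cite{CZZ}). For scalar parabolic equations on an interval, the whole attractor lies in a smooth graph (Brunovsk\'y \cite{Br}). To our knowledge, it has remained open whether \eqref{eq} has an inertial manifold for every delay, even for Wright's equation.

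In this paper we answer this question affirmatively. Theorem \ref{main} gives a $C^1$ inertial manifold for every dissipative equation \eqref{eq} with monotone feedback. It is a graph over finitely many moments of the solution segment, and the reduced equation is driven by the same flow on $Y$. In particular, an almost periodic delay equation reduces to an almost periodic ordinary differential equation. Theorem \ref{sharp} shows that, under the usual sign conditions, the dimension is governed by the linearization along the attractor alone.

Our approach comes from the work of Wang and Yao \cite{WangYao} on almost automorphy in strongly monotone systems, which builds on ideas of Tere\v{s}\v{c}\'{a}k. They average the derivative between two orbits, regard the result as a continuous cocycle over \emph{pairs} of orbits, and apply exponential separation to this cocycle. Differences of solutions then obey linear estimates with no remainder. We use this device with cones of arbitrary rank in place of the positive cone. The separation compares two solutions of the same averaged equation, so no common gap is needed. Its continuity at the diagonal gives the $C^1$-smoothness of the manifold, with no H\"older condition. The required separation theorem is a delay counterpart of the parabolic Floquet bundles of Chow, Lu and Mallet-Paret \cite{CLM}; for periodic delay equations, see \cite{MS1,MN}. We prove it for bounded measurable coefficients. The last step, from a cone property and a squeezing property to a manifold, follows the pattern of \cite{MS88}.

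Section \ref{s2} collects the properties of sign changes and proves the exponential separation theorem (Proposition \ref{ES}). Section \ref{s3} contains the main theorems and their proofs.

\section{Notations and Preliminary Results}\label{s2}

Let $X=C([-1,0],\RR)$ with the maximum norm, and write $x_t(s)=x(t+s)$. A solution defined on all of $\RR$ is called \emph{entire}. Fix $\delta\in\{1,-1\}$ and $L\ge1$, and put
$$\Theta=\{\theta=(a,b)\in L^\infty(\RR)^2:\ |a|\le L,\ L^{-1}\le\delta b\le L\}.$$
With the weak$^*$ topology, $\Theta$ is compact and metrizable, and time translation $\theta\cdot t$ is a continuous flow on it. The equation
\begin{equation}\label{lin}
\dot w(t)=a(t)w(t)+b(t)w(t-1)
\end{equation}
defines operators $\Phi(t,\theta)w_0=w_t$ for $t\ge0$. They satisfy $\|\Phi(t,\theta)\|\le e^{2Lt}$, and they are injective because $b\ne0$. A locally bounded family of solutions is locally equi-Lipschitz where the equation holds. If $\theta_n\to\theta$, a locally uniform limit of solutions for $\theta_n$ is a solution for $\theta$, by the integrated form of \eqref{lin}. In particular, solutions depend continuously on $(\theta,w_0)$, locally uniformly in $t$.

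For any $t_*$, the function $v(t)=w(t)\exp(-\int_{t_*}^ta)$ has the same signs as $w$ and satisfies
\begin{equation}\label{gauge}
\dot v(t)=\beta(t)v(t-1),\qquad \Lambda^{-1}\le\delta\beta\le\Lambda:=Le^L.
\end{equation}
Hence, for $0\le t'<t''$,
\begin{equation}\label{rolle}
v(t'')-v(t')=v(s-1)\int_{t'}^{t''}\beta\qquad\text{for some }s\in(t',t'').
\end{equation}

An \emph{alternation of length $k$} of a function is an increasing sequence of $k$ points at which it is nonzero with alternating signs. An integer $d\ge1$ is \emph{admissible} if $(-1)^{d-1}=\delta$. Throughout, $d$ is admissible. Let $C_d$ be the set of $\varphi\in X$ with no alternation of length $d+1$. It is closed, invariant under multiplication by real numbers, and contains the polynomials of degree less than $d$. Define
$$P:X\to\RR^d,\qquad P\varphi=\Big(\int_{-1}^0s^j\varphi(s)\,ds\Big)_{0\le j<d}.$$
For $\varphi\in C_d$ there is a nonzero polynomial of degree less than $d$ whose product with $\varphi$ is nonnegative. Therefore
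\begin{equation}\label{ker}
C_d\cap\ker P=\{0\}.
\end{equation}

Statements of the following kind go back to \cite{MP88,Cao,Ar,MS1}. We include proofs because we need uniformity over $\Theta$.

\begin{prop}\label{cone}
Let $w$ solve \eqref{lin} for $t\ge0$, with $\theta\in\Theta$.

\textnormal{(i)} If $w_0\in C_d$, then $w_t\in C_d$ for all $t\ge0$.

\textnormal{(ii)} If $w_0\in C_d\setminus\{0\}$, there is $T$ such that $\Phi(T,\theta')\varphi\in C_d$ for all $(\theta',\varphi)$ near $(\theta,w_0)$.

\textnormal{(iii)} There is $K=K(d,L)\ge1$ such that $w_0\in C_d$ implies $\|w_{t-1}\|\le K\|w_t\|$ for $t\ge d+2$.

\textnormal{(iv)} If $n\ge1$, $d\ge2n-1$, $t\ge n$ and $w_t\notin C_d$, then
$$\|w_t\|\le e^{2L}\frac{(Le^{2L})^n}{n!}\|w_{t-n}\|.$$
\end{prop}

\begin{proof}
(i). It suffices to take $0<t\le1$. Let $t_0<\dots<t_d$ be an alternation of $v$ in $[t-1,t]$, with signs $\sigma_i$. We construct one of length $d+1$ in $[-1,0]$. We may assume $t_d>0$; let $j$ be the first index with $t_j>0$. For $i>j$, \eqref{rolle} gives $s_i\in(t_{i-1},t_i)$ such that $v(s_i-1)$ has sign $\delta\sigma_i$. Since $\delta\sigma_d=-\sigma_0$, the points
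$$s_{j+1}-1,\ \dots,\ s_d-1,\ t_0,\ \dots,\ t_{j-1}$$
form an alternation of length $d$. If $\sigma_jv(0)>0$, append the point $0$. Otherwise \eqref{rolle} on $(0,t_j)$ gives a point of sign $\delta\sigma_j$, which we put in front.

(ii). Call $t$ a double zero if $w(t)=w(t-1)=0$. We claim that if $t\ge2$ is a double zero, then $d\ge3$ and $w_t\in C_{d-2}$. If not, $v_t$ has an alternation of length $\max\{d-1,1\}$. As $v_t$ vanishes at both ends, \eqref{rolle} gives an alternation $r_1<\dots<r_d$ in $(t-2,t-1)$, with signs $\sigma_i$. Apply \eqref{rolle} to $(r_1,r_2),\dots,(r_d,t-1)$. This gives an alternation in $(t-3,t-2)$ with signs $-\delta\sigma_1,\dots,-\delta\sigma_d$, the last being $-\sigma_1$. If $\sigma_1v(t-2)>0$, append $t-2$. Otherwise use $(t-2,r_1)$ to add a point in front. In both cases $w_{t-2}\notin C_d$, contrary to (i).

The claim can be applied again from time $t$, with $d-2$ in place of $d$. So there are no double zeros after some time. By \eqref{gauge}, $v$ is strictly monotone near each later zero. Choose a large $T$ with $w(T)w(T-1)\ne0$. Then $w$ has at most $d-1$ zeros in $[T-1,T]$. Enclose them in small closed intervals on which $w(\cdot-1)\neq0$. A nearby solution of a nearby equation has no zero in $[T-1,T]$ outside these intervals, and by \eqref{gauge} it has at most one in each. So its segment at time $T$ lies in $C_d$.

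(iii). Fix $t\ge d+1$, take $t_*=t$, and put $u_k(s)=v(t+s-k)$ for $|s|\le1/2$ and $0\le k\le d+1$. Normalize so that $\max|u_0|=1$, and let $\ell=1/(2d+2)$. If $|u_k|\ge A$ on an interval of length $l$, then $u_{k-1}$ is monotone there with slope at least $A/\Lambda$ in modulus. Hence $|u_{k-1}|\ge Al/(4\Lambda)$ on the first or the last quarter of that interval. Iterating down to $u_0$, we find $K_0=K_0(d,L)$ such that, for $1\le k\le d$, every open subinterval of length $\ell$ contains a point where $|u_k|\le K_0$.

Put $A_k=(2\Lambda)^{1-k}|u_1(0)|$ and suppose $A_d\ge2K_0$. We show that, for $1\le k\le d+1$, $u_k$ has an alternation of length $k$ in $[-k\ell,k\ell]$ with values of modulus at least $A_k$. This is clear for $k=1$. Given such an alternation with $k\le d$, add a point in each of the intervals $\pm(k\ell,(k+1)\ell)$ where $|u_k|\le K_0\le A_k/2$. The $k+1$ successive increments of $u_k$ alternate in sign and have modulus at least $A_k/2$. Now \eqref{rolle} gives the assertion for $k+1$. For $k=d+1$ it says that $w_{t-d-1/2}\notin C_d$, contrary to (i).

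Thus $A_d<2K_0$. Returning to $w$, we obtain $K_1=K_1(d,L)$ such that
$$|w(r)|\le K_1\max_{[r+1/2,\,r+3/2]}|w|\le K_1^2\max_{[r+1,\,r+3]}|w|\qquad(r\ge d).$$
For $t\ge d+2$ this gives $\|w_{t-1}\|\le K_1^2\max_{[t-1,t+2]}|w|\le K_1^2e^{4L}\|w_t\|$.

(iv). Take $t_*=t$, and now put $u_k=v_{t-k}$. Fix $s\in[-1,0]$. The function $u_0$ has at least $2n-1$ zeros, so $n$ of them lie on one side of $s$, say in $[s,0]$; the other case is symmetric. Repeated use of \eqref{rolle} gives $s\le z_0<z_1<\dots<z_{n-1}\le0$ with $u_k(z_k)=0$. Then $|u_k(r)|\le\Lambda\int_r^{z_k}|u_{k+1}|$ for $r\le z_k$. By downward induction,
$$|u_k(r)|\le\frac{(\Lambda|r|)^{n-k}}{(n-k)!}\|u_n\|\qquad(r\le z_k).$$
Hence $\|v_t\|\le\Lambda^n\|v_{t-n}\|/n!$. Finally, $\|w_t\|\le e^L\|v_t\|$ and $\|v_{t-n}\|\le e^{L(n+1)}\|w_{t-n}\|$.
\end{proof}

The next result is needed only for the autonomous part of Theorem \ref{sharp}.

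\begin{prop}\label{PB}
{\rm (\cite[Theorem 2.1]{MS2}).} Let $f\in C^1(\RR^2)$ satisfy $\delta f_q(p,q)>0$, and let $x$ be a bounded solution of $\dot x(t)=f(x(t),x(t-1))$, $t\ge0$. Then either $\omega(x)$ is a single periodic orbit, or the $\alpha$- and $\omega$-limit sets of every entire solution in $\omega(x)$ consist of equilibria.
\end{prop}

We close the section with the separation theorem. For $\theta\in\Theta$, define
\begin{align*}
E(\theta)&=\{w_0:\ w\text{ is an entire solution of \eqref{lin} with }w_t\in C_d\text{ for all }t\},\\
F(\theta)&=\{\varphi\in X:\ \Phi(t,\theta)\varphi\notin C_d\setminus\{0\}\text{ for all }t\ge0\}.
\end{align*}
Clearly $\Phi(t,\theta)E(\theta)=E(\theta\cdot t)$ and $\Phi(t,\theta)F(\theta)\subset F(\theta\cdot t)$. We call $\theta$ \emph{$d$-contracting} if
$$N(t,\theta):=\sup\{\|\Phi(t,\theta)\varphi\|:\ \varphi\in F(\theta),\ \|\varphi\|\le1\}\to0\quad\text{as }t\to\infty.$$
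This property depends only on the restriction of $\theta$ to $[0,\infty)$. It holds for $\theta$ if it holds for some $\theta\cdot t$ with $t\ge0$.

\begin{prop}\label{ES}
{\rm (Exponential Separation Theorem).} The following assertions hold.

\textnormal{(i)} $E(\theta)$ and $F(\theta)$ are closed linear subspaces, and $X=E(\theta)\oplus F(\theta)$.

\textnormal{(ii)} $P:E(\theta)\to\RR^d$ is an isomorphism, and its inverse $J(\theta)\in\mathcal L(\RR^d,X)$ is continuous in $\theta$.

\textnormal{(iii)} There are $M,\gamma_0>0$ such that
$$\|\Phi(t,\theta)\varphi\|\le Me^{-\gamma_0t}\|\Phi(t,\theta)e\|$$
for all $\theta\in\Theta$, $t\ge0$ and all unit vectors $e\in E(\theta)$, $\varphi\in F(\theta)$.

\textnormal{(iv) (Growth control outside the cone)} Let $\Theta_0$ be a compact, positively invariant set of $d$-contracting points. There are a neighborhood $\mathcal U$ of $\Theta_0$ and $C,\gamma>0$ with the following property. If $\theta\cdot[0,T]\subset\mathcal U$, and $w$ solves \eqref{lin} with $w_T\notin C_d$, then
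$$\|w_t\|\le Ce^{-\gamma t}\|w_0\|\qquad(0\le t\le T).$$
In particular, $\theta$ is $d$-contracting whenever all points of $\omega(\theta)$ are.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the closure of the set of all $w_t/\|w_t\|$ with $\theta\in\Theta$, $w_0\in C_d\setminus\{0\}$ and $t\ge d+2$. These functions are equi-Lipschitz by Proposition \ref{cone}(iii). So $\mathcal K$ is a compact subset of $C_d\setminus\{0\}$. The cone $\mathcal C=\RR\mathcal K$ contains every $E(\theta)$. By Proposition \ref{cone}(i)--(ii) and compactness of $\Theta\times\mathcal K$, there are $\varepsilon\in(0,1)$ and $T_1>0$ such that
\begin{equation}\label{robust}
\Phi(t,\theta)(e+\psi)\in C_d\qquad\text{whenever }e\in\mathcal C,\ \|\psi\|\le\varepsilon\|e\|,\ \theta\in\Theta,\ t\ge T_1.
\end{equation}
Writing $\varphi=-e+(e+\varphi)$, we deduce that
\begin{equation}\label{angle}
\varepsilon\|e\|\le\|e+\varphi\|,\qquad\|\varphi\|\le(1+\varepsilon^{-1})\|e+\varphi\|\qquad(e\in\mathcal C,\ \varphi\in F(\theta)).
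\end{equation}
Proposition \ref{cone}(i)--(ii) also gives a closedness property:
\begin{equation}\label{closed}
(\theta_n,\varphi_n)\to(\theta,\varphi),\quad t_n\to\infty,\quad\Phi(t_n,\theta_n)\varphi_n\notin C_d\setminus\{0\}\quad\Longrightarrow\quad\varphi\in F(\theta).
\end{equation}

We first prove (iii), without using linearity of $E$ or $F$. Let $e,w$ be nonzero solutions with $e_0\in E(\theta)$ and $w_0\in F(\theta)$. Put $r(t)=\|w_t\|/\|e_t\|$, and scale so that $r(0)=\varepsilon$. For $t\ge T_1+d+2$ we have $e_t+w_t\in\mathcal C$ by \eqref{robust}. Applying \eqref{angle} to $e_t+w_t$ and $-w_t$ gives $r(t)\le1+\varepsilon^{-1}$. For smaller $t$, $r(t)$ is uniformly bounded by Proposition \ref{cone}(iii), applied to the entire solution $e$. So there is a uniform $M_0$ with
\begin{equation}\label{ratio}
r(t)\le M_0\,r(s)\qquad(t\ge s\ge0).
\end{equation}
It remains to find $n$ such that $r(2n)\le r(0)/2$ for all choices of $\theta,e,w$.

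Suppose that this fails for every $n$. Shift time by $n$ and normalize both solutions at time $0$. By \eqref{ratio}, their ratio lies between $(2M_0^2)^{-1}$ and $2M_0^2$ on $[-n,n]$. The solutions $e$ are locally uniformly bounded by Proposition \ref{cone}(iii), and hence so are the solutions $w$. Pass to a limit and use \eqref{closed}. We obtain $\theta$ and nonzero entire solutions $e,w$ with $e_t\in E(\theta\cdot t)$, $w_t\in F(\theta\cdot t)$ and $\|w_t\|\le2M_0^2\|e_t\|$ for all $t$. The set
$$\{s\ge0:\ e_t+sw_t\in C_d\text{ for all }t\in\RR\}$$
is closed and contains $0$. It is bounded because $w_0\notin C_d$. Let $s$ be its maximum and put $g=e+sw$. By \eqref{angle}, $\|g_t\|\ge\varepsilon\|e_t\|\ge c\|w_t\|$ for all $t$, with $c>0$. Then \eqref{robust}, applied at time $t-T_1$, gives $g_t+\varepsilon cw_t\in C_d$ for all $t$. This contradicts maximality and proves (iii).

Next we prove (i) and (ii). Let $E_n$ be the image under $\Phi(n,\theta\cdot(-n))$ of the polynomials of degree less than $d$. For $n\ge d+2$, it is a $d$-dimensional subspace of $\mathcal C$. By \eqref{ker}, $|P\varphi|$ is bounded away from zero on $\mathcal K$. So the maps $(P|_{E_n})^{-1}$ have a convergent subsequence, whose limit $J$ satisfies $PJ=\mathrm{id}$. By Proposition \ref{cone}(iii), the corresponding solutions subconverge to entire solutions in $C_d$. Hence $E':=J\RR^d\subset E(\theta)$.

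Let $\varphi\in X$. By \eqref{ker}, $P\Phi(n,\theta):E'\to\RR^d$ is injective, so there is $e^n\in E'$ with $P\Phi(n,\theta)(\varphi-e^n)=0$. For $n\ge T_1$, \eqref{ker} and \eqref{robust} force $\varepsilon\|e^n\|\le\|\varphi\|$. Taking a limit point and using \eqref{closed}, we get $X=E'+F(\theta)$.

Let $g_0\in E(\theta)$, and write $g_0=e_0+w_0$ accordingly. The entire solution $w=g-e$ has $w_t\in F(\theta\cdot t)$ for all $t$, by Proposition \ref{cone}(i). If $w\ne0$, then (iii) gives $\|g_t\|+\|e_t\|=o(\|w_t\|)$ as $t\to-\infty$, which is absurd. So $E(\theta)=E'$. Similarly, if $\varphi_1+\varphi_2=e+\varphi_3$ with $\varphi_i\in F(\theta)$ and $e\in E(\theta)$, then (iii) with $t\to+\infty$ gives $e=0$. So $F(\theta)$ is linear. It is closed by \eqref{closed}, and it meets $E(\theta)$ only in $0$. Finally, if $\theta_n\to\theta$ and $\xi\in\RR^d$, then $J(\theta_n)\xi$ is precompact. Each limit point lies in $E(\theta)$ and has projection $\xi$, so it equals $J(\theta)\xi$.

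(iv). For $\theta\in\Theta_0$, choose $\tau\ge1$ with $e^{2L}N(\tau-1,\theta\cdot1)<1/2$. We claim that there are a neighborhood $\mathcal U_\theta$ and $T_\theta\ge\tau$ such that, for coefficients in $\mathcal U_\theta$,
$$w_{T_\theta}\notin C_d\quad\Longrightarrow\quad\|w_\tau\|\le\tfrac12\|w_0\|.$$
Otherwise there are $\theta_n\to\theta$ and solutions $w^n$ with $\|w^n_0\|=1$, $w^n_n\notin C_d$ and $\|w^n_\tau\|>1/2$. A subsequence of $w^n_1$ converges to some $\varphi$ with $\|\varphi\|\le e^{2L}$. By \eqref{closed}, $\varphi\in F(\theta\cdot1)$, which contradicts the choice of $\tau$.

Cover $\Theta_0$ by finitely many $\mathcal U_\theta$. Let $\mathcal U$ be their union and $\bar T$ the largest $T_\theta$. In the situation of (iv), $w_t\notin C_d$ for all $t\in[0,T]$. Starting from any time in $[0,T-\bar T]$, the norm is therefore halved after a time between $1$ and $\bar T$. Hence $\|w_t\|\le2e^{2L\bar T}2^{-t/\bar T}\|w_0\|$ on $[0,T]$. The last assertion follows with $\Theta_0=\omega(\theta)$.
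\end{proof}

\section{Main Results and Proofs}\label{s3}

We study \eqref{eq} under the following hypotheses.
\vskip 2mm

\noindent\textbf{(H1)} $(Y,\RR)$ is a continuous flow on a compact metric space.
\vskip 1mm

\noindent\textbf{(H2)} $f(y,p,q)$, $f_p$ and $f_q$ are continuous on $Y\times\RR^2$, and $\delta f_q>0$.
\vskip 1mm

\noindent\textbf{(H3)} Solutions exist for all $t\ge0$. There is $R_*>0$, and for each $r>0$ a time $t_r$, such that $\|x_t\|\le R_*$ whenever $y\in Y$, $\|x_0\|\le r$ and $t\ge t_r$.
\vskip 2mm

The global attractor $\cA\subset X\times Y$ consists of the pairs $(x_0,y)$ where $x$ is a bounded entire solution over $y$. As is customary for inertial manifolds, we truncate the equation outside an absorbing ball. Take $R>R_*$ and $\kappa\in(0,1/2]$. Let $\rho$ be an odd $C^1$ function with $0\le\rho'\le1$, such that $\rho(s)=s$ for $|s|\le R$ and $\rho'(s)=0$ for $|s|\ge R+1$. Put
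$$\tilde f(y,p,q)=f(y,\rho(p),\rho(q))-(p-\rho(p))+\delta\kappa(q-\rho(q)),$$
and consider
\begin{equation}\label{trunc}
\dot x(t)=\tilde f(y\cdot t,x(t),x(t-1)).
\end{equation}
Every solution of \eqref{eq} solves \eqref{trunc} for large $t$. Equation \eqref{trunc} is a bounded perturbation of the exponentially stable linear equation with coefficients $\theta_\infty=(-1,\delta\kappa)$. So it has a compact global attractor $\tilde\cA\supset\cA$. It generates a skew-product semiflow $(u(\varphi,y,t),y\cdot t)$ of class $C^1$ in $\varphi$ (see \cite{HV}).

Fix $L\ge1$ with $|\tilde f_p|\le L$ and $L^{-1}\le\delta\tilde f_q\le L$. For two solutions $x,x'$ of \eqref{trunc} over the same $y$, we follow \cite{WangYao} and form the averaged coefficients
\begin{equation}\label{pair}
\theta[x,x'](t)=\int_0^1(\tilde f_p,\tilde f_q)\big(y\cdot t,\ sx(t)+(1-s)x'(t),\ sx(t-1)+(1-s)x'(t-1)\big)\,ds.
\end{equation}
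Before the initial time, if there is one, we set them equal to $\theta_\infty$. Then $\theta[x,x']\in\Theta$, and $x-x'$ solves \eqref{lin} with these coefficients. On the diagonal, $\theta[x,x]$ is the linearization along $x$. We call $\tilde\cA$ \emph{$d$-contracting} if $\theta[x,x]$ is $d$-contracting for every bounded entire solution $x$ of \eqref{trunc}.

\begin{thm}\label{main}
Assume \textnormal{(H1)--(H3)}. Let $d$ be admissible and let $\tilde\cA$ be $d$-contracting. The latter holds for every admissible $d\ge2n-1$, where $n!>e^{2L}(Le^{2L})^n$. Then there is a continuous map $h:Y\times\RR^d\to X$, with $Ph(y,\xi)=\xi$, which has the following properties.

\textnormal{(i)} The derivative $D_\xi h$ exists, and is bounded and continuous on $Y\times\RR^d$.

\textnormal{(ii)} The set $\cM=\{(h(y,\xi),y):y\in Y,\ \xi\in\RR^d\}$ is invariant under \eqref{trunc} and contains $\cA$. The solutions on $\cM$ are exactly $x_t=h(y\cdot t,\xi(t))$, where
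\begin{equation}\label{ode}
\dot\xi=G(y\cdot t,\xi).
\end{equation}
Here $G$ is continuous, and $D_\xi G$ is bounded and continuous.

\textnormal{(iii)} There are $C,\gamma>0$ such that, for every solution $z$ of \eqref{eq} with $\|z_0\|\le r$, some solution $x$ on $\cM$ over the same $y$ satisfies
$$\|z_t-x_t\|\le Ce^{-\gamma(t-t_r)}\qquad(t\ge t_r).$$
In particular, $x$ also solves \eqref{eq} for large $t$.
\end{thm}

For an autonomous equation, the \emph{center-unstable dimension} of an equilibrium is the number of its characteristic roots with nonnegative real part. For a periodic orbit it is the number of Floquet multipliers of modulus at least one. Both are counted with algebraic multiplicity. Let $d_*$ be the supremum of these numbers over all equilibria and periodic orbits.

\begin{thm}\label{sharp}
Assume \textnormal{(H1)--(H3)} and, for some $R_0>0$, one of the following:

\textnormal{(a)} $pf(y,p,q)<0$ whenever $|p|\ge R_0$ and $|q|\le|p|$;

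\textnormal{(b)} $\delta=-1$ and $f=-\mu p+g(y,q)$, where $\mu\ge0$, $qg(y,q)<0$ for $|q|\ge R_0$, and $g$ is bounded above or below.

\noindent Then $R$ and $\kappa$ can be chosen so that $\tilde\cA=\cA$. If moreover the equation is autonomous, then $d_*<\infty$, and the conclusions of Theorem \ref{main} hold for every admissible $d\ge d_*$.
\end{thm}

\begin{rmk}
Wright's equation is dissipative and satisfies (b) for every $\alpha>0$. In the autonomous case of Theorem \ref{sharp} with $d_*\ge1$, one of $d_*$ and $d_*+1$ is admissible. If $d_*$ is attained at a hyperbolic equilibrium or periodic orbit, then $\cA$ contains an unstable manifold of dimension $d_*$. The dimension we obtain is then at most one more than the least possible, and equals it when $d_*$ is admissible.
\end{rmk}

The proof of Theorem \ref{main} rests on two propositions. In both, $\tilde\cA$ is assumed to be $d$-contracting, and solutions are those of \eqref{trunc}. Put $E_\infty=E(\theta_\infty)$, and let $[\varphi]=\dist(\varphi,E_\infty)$, which is a seminorm on $X$. Since $\tilde f+p-\delta\kappa q$ is bounded and $\kappa<1$, there is $B>0$ such that all solutions satisfy
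\begin{equation}\label{voc}
\|x_t-\Phi(t,\theta_\infty)x_0\|\le B\qquad(t\ge0).
\end{equation}
As $E_\infty$ is invariant under $\Phi(t,\theta_\infty)$, there are $C_0,\nu>0$ with
\begin{equation}\label{slab}
[x_t]\le C_0e^{-\nu t}[x_0]+B\qquad(t\ge0).
\end{equation}

\begin{prop}\label{decay}
For each $D>0$ there are $C,\gamma>0$ with the following property. Let $x$ be a solution with $[x_0]\le D$. If $w$ solves \eqref{lin} with $\theta=\theta[x,x]$ and $w_T\notin C_d\setminus\{0\}$, then $\|w_t\|\le Ce^{-\gamma t}\|w_0\|$ for $0\le t\le T$.
\end{prop}

\begin{proof}
Every forward solution $x$ is bounded. So each point of $\omega(\theta[x,x])$ is the linearization along a bounded entire solution. By Proposition \ref{ES}(iv), $\theta[x,x]$ is $d$-contracting.

Consider the solutions $x$ with $[x_t]\le C_0D+B$ for all $t\ge0$. Let $\Theta_0$ be the closure of the set of $\theta\in\Theta$ that agree on $[0,\infty)$ with $\theta[x,x]$ for such an $x$. It is compact and positively invariant. By \eqref{slab} and Proposition \ref{ES}(iv), it suffices to show that each $\theta\in\Theta_0$ is $d$-contracting. Take solutions $x^n$ of this class whose linearizations converge to $\theta$ on $[0,\infty)$. After passing to a subsequence, their base points converge and one of two cases occurs.

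If $x^n_0$ is bounded, a subsequence of $x^n$ converges locally uniformly on $[0,\infty)$ to a function that solves \eqref{trunc} for $t\ge1$. Then $\theta\cdot1$ agrees on $[0,\infty)$ with the linearization along a solution. Hence $\theta$ is $d$-contracting.

If $\|x^n_0\|\to\infty$, a subsequence of $x^n_0/\|x^n_0\|$ converges to a unit vector $e_0\in E_\infty$, because $[x^n_0]$ is bounded. By \eqref{voc}, $x^n/\|x^n_0\|$ converges on $[-1,\infty)$ to the corresponding solution $e$ for $\theta_\infty$. This solution lies in a finite-dimensional invariant space, so it is analytic and its zeros are isolated. Thus $|x^n(t)|\to\infty$ and $|x^n(t-1)|\to\infty$ for almost every $t\ge0$. It follows that $\theta=\theta_\infty$ on $[0,\infty)$, and $\theta_\infty$ is $d$-contracting by exponential stability.
\end{proof}

\begin{prop}\label{squeeze}
\textnormal{(i)} For $T\ge0$ and $(\varphi,y,\xi)\in X\times Y\times\RR^d$, there is a unique $e\in E_\infty$ with $Pu(\varphi+e,y,T)=\xi$. It is continuous in $(\varphi,y,\xi)$ and $C^1$ in $\varphi$.

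\textnormal{(ii)} For each $D>0$ there are $C,\gamma>0$ with the following property. Let $x,x'$ be solutions over the same $y$ with $[x_0],[x'_0]\le D$. If $Px_T=Px'_T$ for some $T\ge T_1$, then
$$\|x_t-x'_t\|\le Ce^{-\gamma t}[x_0-x'_0]\qquad(0\le t\le T).$$
\end{prop}

\begin{proof}
(i). By \eqref{ker}, $P\Phi(T,\theta)e\ne0$ for all $\theta\in\Theta$ and all unit vectors $e\in E_\infty$. By compactness, $|P\Phi(T,\theta)e|\ge c_T\|e\|$ on $E_\infty$, with $c_T>0$ independent of $\theta$. Using the coefficients \eqref{pair}, we get
$$|Pu(\varphi+e,y,T)-Pu(\varphi+e',y,T)|\ge c_T\|e-e'\|\qquad(e,e'\in E_\infty).$$
So the $C^1$ map $e\mapsto Pu(\varphi+e,y,T)$ is injective and has invertible derivative. Its image is open and closed, so it is onto. The same inequality gives continuity of the solution $e$, and the implicit function theorem gives its smoothness.

(ii). We join $x_0$ to $x'_0$ by a curve along which the moments at time $T$ are constant. Choose $\psi\in x'_0-x_0+E_\infty$ with $\|\psi\|=[x_0-x'_0]$. By (i), there is a $C^1$ curve $e(s)\in E_\infty$ such that
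$$\varphi^s=x_0+s\psi+e(s)\quad\text{satisfies}\quad Pu(\varphi^s,y,T)=Px_T\qquad(0\le s\le1).$$
Uniqueness in (i) gives $\varphi^0=x_0$ and $\varphi^1=x'_0$. Also $[\varphi^s]=[(1-s)x_0+sx'_0]\le D$.

The function $w^s_t=\partial_su(\varphi^s,y,t)$ solves the linearized equation, with $w^s_0=\psi+e'(s)$ and $Pw^s_T=0$. By \eqref{ker}, $w^s_T\notin C_d\setminus\{0\}$. Hence \eqref{robust} forces $\varepsilon\|e'(s)\|\le\|\psi\|$. Proposition \ref{decay} now gives
$$\|w^s_t\|\le C(1+\varepsilon^{-1})e^{-\gamma t}\|\psi\|\qquad(0\le t\le T).$$
Integration over $s\in[0,1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sufficient condition on $d$ follows from Proposition \ref{cone}(iv), which then makes every $\theta\in\Theta$ $d$-contracting.

By Proposition \ref{squeeze}(i), for each $k\ge1$ there is a unique solution $x^k=x^k(\cdot\,;y,\xi)$ over $y$ that starts at time $-k$ and satisfies $x^k_{-k}\in E_\infty$ and $Px^k_0=\xi$. It is continuous in $(y,\xi)$, and $[x^k_t]\le B$ by \eqref{slab}. For $m\ge k\ge T_1$, Proposition \ref{squeeze}(ii) gives
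$$\|x^m_t-x^k_t\|\le CBe^{-\gamma(t+k)}\qquad(-k\le t\le0).$$
So $x^k$ converges, uniformly in $(y,\xi)$ and locally uniformly in $t$, to an entire solution $x(\cdot\,;y,\xi)$. Define $h(y,\xi)=x_0$. Then $h$ is continuous and $Ph(y,\xi)=\xi$.

We first prove (i). Let $x,x'$ be the entire solutions for $(y,\xi)$ and $(y,\xi')$. Their $k$-th approximations differ at time $-k$ by an element of $E_\infty\subset C_d$. By Proposition \ref{cone}(i) and closedness of $C_d$, $x_t-x'_t\in C_d$ for all $t$. Hence $x_0-x'_0\in E(\theta[x,x'])$, that is,
\begin{equation}\label{secant}
h(y,\xi)-h(y,\xi')=J(\theta[x,x'])(\xi-\xi').
\end{equation}
The coefficients $\theta[x,x']$ are continuous in $(y,\xi,\xi')$, including at $\xi=\xi'$. By Proposition \ref{ES}(ii), $J$ is continuous and bounded on $\Theta$. Therefore $D_\xi h(y,\xi)=J(\theta[x,x])$, and this derivative is continuous and bounded.

For (ii), we claim that $\cM$ is the set of $(z_0,y)$ such that $z$ is an entire solution over $y$ with $\sup_{t\le0}[z_t]<\infty$. The solutions just constructed have this property. Conversely, such a $z$ has $[z_t]\le B$ for all $t$, by \eqref{slab}. Compare it with $x(\cdot\,;y,Pz_0)$ on $[-k,0]$ by Proposition \ref{squeeze}(ii), and let $k\to\infty$. This gives $z_0=h(y,Pz_0)$ and proves the claim. It follows that $\cM$ is invariant and contains $\tilde\cA$.

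Along an entire solution, integration by parts gives $\frac{d}{dt}Px_t=Qx_t$, where $Q:X\to\RR^d$ is the bounded operator
$$(Q\varphi)_0=\varphi(0)-\varphi(-1),\qquad(Q\varphi)_j=(-1)^{j+1}\varphi(-1)-j(P\varphi)_{j-1}\quad(1\le j<d).$$
So $\xi(t)=Px_t$ solves \eqref{ode} with $G=Qh$ whenever $x$ lies on $\cM$. By uniqueness for \eqref{ode}, all its solutions arise in this way.

For (iii), shift time so that $t_r=0$. Then $z$ solves \eqref{trunc} for $t\ge0$, and $[z_0]\le R_*$. For each integer $k\ge T_1$, let $\hat x^k$ be the solution on $\cM$ with $P\hat x^k_k=Pz_k$. Proposition \ref{squeeze}(ii), with $D=\max\{R_*,B\}$, gives
$$\|z_t-\hat x^k_t\|\le C(R_*+B)e^{-\gamma t}\qquad(0\le t\le k).$$
In particular, $P\hat x^k_0$ has a limit point $\xi$. The solution $x(\cdot\,;y,\xi)$ satisfies the same estimate for all $t\ge0$. Since $R>R_*$, it solves \eqref{eq} for large $t$.
\end{proof}

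\begin{proof}[Proof of Theorem \ref{sharp}]
To obtain $\tilde\cA=\cA$, it suffices to show that solutions in $\tilde\cA$ satisfy $|x|\le R$. The set $\tilde\cA$ is compact and invariant. So the extreme values of $x(0)$ on it are attained, and $\dot x(0)=0$ there.

In case (a), take $R>\max\{R_*,R_0\}$. The functions $\rho(s)$ and $s-\rho(s)$ are odd and nondecreasing, so $\tilde f$ also satisfies (a). At a maximum of $|x(0)|$ over $\tilde\cA$, this gives $|x(0)|<R_0$.

In case (b), after replacing $x$ by $-x$ if necessary, we may assume that $g_0=\sup g<\infty$. For $r\ge R_0$, the function $\Gamma(r)=\max_y|g(y,r)|$ is nondecreasing. Put $R_1=R_0+g_0+1$ and take $R>\max\{R_*,R_1+\Gamma(R_1)\}$. We can write $\tilde f=-m(p)+\tilde g(y,q)$, where
$$pm(p)\ge0,\qquad\tilde g(y,q)=g(y,\rho(q))-\kappa(q-\rho(q)).$$
Let $[-M_-,M_+]$ be the smallest interval containing $[-R_0,R_0]$ and all values of solutions in $\tilde\cA$. If $x(0)=M_+>R_0$, then $\tilde g(y,x(-1))\ge0$, so $x(-1)<R_0$. Moreover, $\dot x\le g_0+\kappa M_-$ wherever $x\ge0$. This and the corresponding argument at a minimum give
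$$M_+\le R_0+g_0+\kappa M_-,\qquad M_-\le R_0+\Gamma(\min\{M_+,R+1\})+\kappa M_+.$$
Adding these inequalities bounds $M_++M_-$ independently of $\kappa\le1/2$. Choose $\kappa$ so small that $\kappa M_\pm\le1$. Then $M_+\le R_1<R$ and $M_-\le R_0+\Gamma(R_1)+1<R$.

Now let the equation be autonomous. Let $\theta$ be the linearization at an equilibrium or along a periodic orbit, and let $\tau\ge1$ be a period. The compact operator $\Phi(\tau,\theta)$ preserves $E(\theta)$ and $F(\theta)$. By Proposition \ref{ES}(iii), its spectral radius on $F(\theta)$ is smaller than the moduli of its $d$ eigenvalues on $E(\theta)$. Therefore $\theta$ is $d$-contracting if and only if the center-unstable dimension is at most $d$. By Proposition \ref{cone}(iv), $d_*<\infty$.

Let $d\ge d_*$ be admissible, and let $x$ be a solution in $\cA$. By Proposition \ref{PB}, each entire solution $z$ in $\omega(x)$ is periodic or has an $\omega$-limit set consisting of equilibria. In either case $\theta[z,z]$ is $d$-contracting, by the preceding paragraph and Proposition \ref{ES}(iv). A second application of Proposition \ref{ES}(iv) shows that $\theta[x,x]$ is $d$-contracting. So Theorem \ref{main} applies.
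\end{proof}

We conclude with a remark on coordinates and a remark on the hypotheses.

\begin{rmk}
The moments may be replaced by \emph{any} $d$ sampled values. Let $S\varphi=(\varphi(s_1),\dots,\varphi(s_d))$, with distinct $s_i\in[-1,0]$. Then $S\circ h(y,\cdot)$ is a bi-Lipschitz $C^1$ diffeomorphism of $\RR^d$.

By \eqref{secant} and compactness of $\Theta$, it suffices to show that $S$ is injective on each $E(\theta)$. The time-one map of \eqref{gauge} is $\varphi\mapsto\varphi(0)+\int_{-1}^{\,\cdot}\beta(r+1)\varphi(r)\,dr$, which has dense range. So $\Psi=\Phi(k,\theta\cdot(-k))$ has dense range, where $k\ge T_1$ is an integer. Suppose that $e\in E(\theta)$, $Se=0$ and $e(s_0)\ne0$. Choose $\psi$ so that the signs of $\Psi\psi$ at $s_1,\dots,s_d$, together with the sign of $e$ at $s_0$, alternate along these $d+1$ points. Then $e+\eta\Psi\psi\notin C_d$ for small $\eta>0$, contrary to \eqref{robust}.
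\end{rmk}

\begin{rmk}
The strict inequality in (H2) cannot be weakened to $\delta f_q\ge0$, as a classical example shows. Consider $\dot x(t)=g(x(t-1))$, with $g$ smooth, odd, nonincreasing and equal to $-1$ on $[1/8,\infty)$. All initial segments with $\varphi\ge1/8=\varphi(0)$ give the same solution for $t\ge0$. This solution stays below $-1/8$ for longer than one time unit and then crosses that level with slope one. By symmetry it is periodic, and all nearby solutions merge with its orbit in finite time. The global attractor is connected and also contains $0$, so it contains such a nearby point off the periodic orbit. Hence the semiflow is not injective on the attractor, and no Lipschitz equation \eqref{ode} can describe it.

We have treated only scalar equations. It would be interesting to obtain the same reduction for the monotone cyclic feedback systems with delay of \cite{MS1,MS2}.
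\end{rmk}

\end{document}
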